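# The complexity of high-dimensional coupled forward–backward SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Zhang set out to simulate high-dimensional coupled FBSDEs with Lipschitz coefficients and possibly degenerate diffusion. We study whether this can be done at polynomial cost, on any time horizon on which a Lipschitz decoupling field exists. If the driver does not depend on $Z$, then $O(\varepsilon^{-4-\delta})$ evaluations suffice, independently of the dimension. For bounded data the cost remains polynomial if the driver is $C^{1,\alpha}$ in $Z$ for some $\alpha>0$. If the driver is only Lipschitz in $Z$, no polynomial algorithm exists, and the complexity is $\exp((\log\frac1\varepsilon)^{2+o(1)})$.

## 1. Introduction

### 1.1 Setting

We consider the system of Bender and Zhang [2]:
$$
\begin{aligned}
X_t&=x+\int_0^t b(s,X_s,Y_s)\,ds+\int_0^t\sigma(s,X_s,Y_s)\,dW_s,\\
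Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s .
\end{aligned}\tag{1}
$$
Here $X,Y,W$ take values in $\mathbb R^d,\mathbb R^k,\mathbb R^m$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|Z\|_{H^p}=\|(\int|Z_s|^2ds)^{1/2}\|_p$. We assume throughout:

**(H1)** The functions $b,\sigma,f,g$ are $K$-Lipschitz in each of $x,y,z$. They are bounded by $R$ at $(x,y,z)=0$ and are $\frac12$-Hölder in $t$ with constant $R$.

**(H2)** There is a *decoupling field*: a continuous function $u$, $K$-Lipschitz in $x$, with the following property. For every $(t,x)$, let $X$ solve the forward equation from $(t,x)$ with $Y_s=u(s,X_s)$. Then this $Y$ solves the backward equation on $[t,T]$ for some $Z\in H^2$.

The weak coupling or monotonicity conditions of [2] imply (H2), with an explicit Lipschitz bound [2, Theorem 6.1]. We assume only (H2), with no smallness or ellipticity condition. For $k=1$, the PDE associated with $u$ is the quasilinear equation
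$$u_t+\tfrac12\operatorname{tr}\big(\sigma\sigma^{\top}(t,x,u)D^2u\big)+b(t,x,u)\cdot\nabla u+f(t,x,u,\sigma^\top\nabla u)=0 .$$

The *cost* of an algorithm is its number of steps. A step is an evaluation of a coefficient (or of $\nabla_zf$ in Theorem 2), the drawing of a Gaussian vector, or an elementary scalar, vector or matrix operation. The last kind takes $O((d+k+m)^3)$ arithmetic operations. Algorithms may depend on the constants in the hypotheses, but have no access to $u$.

### 1.2 Previous results

Bender and Zhang proved convergence of a time discretization and a Markovian iteration for (1). They left open the analysis of the estimated conditional expectations, which is where the dimension enters the cost. Huang and Oosterlee [11] extend the iteration to $Z$-dependent drifts with deterministic diffusion. The scheme of Delarue and Menozzi [6] uses a spatial grid. The deep BSDE method for coupled systems has error bounds in terms of the training loss ([9], see also [3]), but these do not bound the cost of training.

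Cost bounds polynomial in $d$ and $1/\varepsilon$ have been obtained by multilevel Picard methods [7] for *decoupled* systems, that is, for semilinear PDEs.

- Hutzenthaler, Jentzen, Kruse and Nguyen [12] treat Lipschitz coefficients $b(x),\sigma(x)$ and Lipschitz drivers independent of $z$. Solution paths are approximated in [13, 14].
- Neufeld, Nguyen and Wu [17] allow $z$-dependent drivers at cost $\mathrm{poly}(d)\,\varepsilon^{-4-\delta}$. They assume that $\sigma$ is smooth and uniformly elliptic, and that the Lipschitz constants of the driver in the individual coordinates of the gradient have a bounded sum.

To our knowledge, no polynomial bound was known for general equations in which $\sigma$ depends on $Y$, or for general $Z$-dependent drivers with degenerate noise. Nor do we know of an earlier superpolynomial lower bound for (1).

### 1.3 New results

**Theorem 1.** *Suppose $f$ does not depend on $z$, and let $\delta>0$. There is $C=C(K,T,\delta)$ with the following property. For all $d,k,m,R,x$ and $\varepsilon\in(0,1)$, a randomized algorithm of cost at most $C\varepsilon^{-4-\delta}$ produces piecewise constant processes $\hat X,\hat Y$ with*
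$$\|\hat Y_0-u(0,x)\|+\sup_t\|\hat X_t-X_t\|+\|\hat Y-Y\|_{H^2}\le\varepsilon\,(R+|x|).$$

In particular, $R$ may grow polynomially with $d$, as it does for $\sigma=I_d$, and absolute accuracy $\varepsilon$ then costs $\mathrm{poly}(d)\,\varepsilon^{-4-\delta}$.

Let $\mathcal B(K,T)$ be the class of problems, in all dimensions $d,m$, that satisfy (H1) and (H2) with $k=1$, $R=K$, and
$$|b|,\ |\sigma|,\ |g|,\ |f(t,x,0,0)|\le K .$$

**Theorem 2.** *Let $\alpha\in(0,1]$. Consider the problems in $\mathcal B(K,T)$ for which $\nabla_zf$ exists and is $\alpha$-Hölder in $z$ with constant $K$. There are $C,c$, depending only on $K,T,\alpha$, such that for every $\varepsilon\in(0,1)$ a randomized algorithm of cost at most $C\varepsilon^{-c}$ produces $\hat X,\hat Y,\hat Z$ with*
$$\sup_t\big(\|\hat X_t-X_t\|+\|\hat Y_t-Y_t\|\big)+\|\hat Z-Z\|_{H^2}\le\varepsilon .$$

The hypothesis on $\nabla_z f$ cannot be dropped.

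**Theorem 3.** *Let $K,T>0$, and let $\varepsilon$ be sufficiently small in terms of $K,T$.*

*(a) Suppose a randomized adaptive algorithm computes $u(0,0)$ with root mean square error at most $\varepsilon$ on $\mathcal B(K,T)$. Then on some problem its expected number of evaluations of $g$ is at least*
$$\exp\Big(c\,\frac{\log^2(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big),$$
*where $c>0$ is absolute. This holds already for decoupled problems with $d\le1/\varepsilon$, $m=1$, $b=0$, $\sigma=\sigma(t)$ and $f=K|z|$.*

*(b) There is such an algorithm of cost at most $\exp(C\log^2(1/\varepsilon))$, where $C=C(K,T)$.*

Thus, under the assumptions of [2] alone, no method based on point evaluations has cost polynomial in $d$ and $1/\varepsilon$. The obstruction comes from nonsmoothness of the driver in $z$. Coupling and degeneracy do not prevent polynomial cost.

We do not claim that the exponent $4$ is optimal, and the exponent in Theorem 2 is large. Theorem 2, unlike Theorem 1, needs a dimension-free bound on the Frobenius norm of $\sigma$. As in [2], $Z$ does not enter the forward equation.

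### 1.4 Methods and conventions

Theorem 1 uses the *non-Markovian* Picard iteration of Antonelli [1], which [2] set aside because its state space grows at each step. Branching Monte Carlo is insensitive to that growth. Moreover, the difference of two iterates is a small martingale plus a small drift, so it can be sampled on a coarse time grid even inside an Itô integral. We combine this observation with multilevel ideas from [7, 10, 13] and with the pasting of short intervals from [4, 5].

Theorem 2 adds a Newton step in $z$, in the spirit of policy iteration [15]. Theorem 3(a) recursively composes a moment-matching construction of the kind used in [16].

Below, $C$ may depend on $K,T$ and on fixed parameters such as $p,\alpha,\delta$. It never depends on the dimensions or the accuracy. The Burkholder, Burkholder–Davis–Gundy (BDG) and Marcinkiewicz–Zygmund inequalities are used in their dimension-free Hilbert space forms, with $p\ge2$.

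## 2. A multilevel iteration on path space

We work on an interval $[t,t']$ of length $\Delta\le1$, in a setting that serves both Theorems 1 and 2. Put $R_x=R+|x|$. Fix an integer $M\ge16$ and let $\kappa=2M^{-1/2}\le\frac12$.

**The noise.** The noise $\omega$ consists of a Brownian motion $B$ and possibly of independent seeds revealed at deterministic times. It generates a filtration $(\mathcal F_s)$. A *branch of $\omega$ at $s$* keeps $\omega$ up to and including time $s$, and replaces later increments and seeds by independent copies. All randomness other than $\omega$ is called *auxiliary* and is independent of $\omega$.

**The data.** Let $dW=dB+\theta\,ds$, where $\theta$ is adapted and $|\theta|\le K$. Let $F_r(s,x,y)$ be adapted in $r$ and satisfy (H1) in $(s,x,y)$ for every $(r,\omega)$.

Let $G(x)$ and $G_n(x)$, $n\geq0$, be random functions of the noise after $t'$. The $G_n$ may also use their own auxiliary randomness. Assume that
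$$\|G(x)-G(x')\|\le\Lambda|x-x'|,\qquad \|G(0)\|\le\Lambda R,\qquad \|G_n(x)-G(x)\|\le A\kappa^nR_x+\varepsilon_* .\tag{2}$$
Let $(X,Y)$ be adapted and solve the forward equation from $(t,x)$. Assume that, for $s\in[t,t']$, we have $\|Y_s\|\le\Lambda R_x$ and
$$\|Y_s-E[\xi(s)\mid\mathcal F_s]\|\le\varepsilon_*,\qquad \xi(s):=G(X_{t'})+\int_s^{t'}F_r(r,X_r,Y_r)\,dr.\tag{3}$$

**The algorithm.** Grid $j$ is the uniform grid on $[t,t']$ with $M^j$ cells, and $[s]_j$ is the left endpoint of the cell containing $s$. Set $\xi_{-1}=0$. On input $\omega$, level $n\ge0$ does the following.

1. For each $0\le l<n$ and each left endpoint $r$ of grid $n-l$, draw $M^{n-l}$ branches of $\omega$ at $r$. On each branch, run levels $l$ and $l-1$ from $(t,x)$ with fresh auxiliary randomness. Let $\hat a^l_r$ be the average of the resulting values of $\xi_l(r)-\xi_{l-1}(r)$.
2. Put $Y^n_s=\sum_{l=0}^{n-1}\hat a^l_{[s]_{n-l}}$.
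3. Let $X^n$ be the continuous Euler scheme on grid $n$ for the forward equation, with $Y^n$ in place of $Y$.
4. Put $\xi_n(s)=G_n(X^n_{t'})+\int_s^{t'}F_r([r]_n,X^n_{[r]_n},Y^n_r)\,dr$.

Level $n$ uses $W|_{[t,t']}$ only on grid $n$. The pair $(X^n,Y^n)$ is adapted to $(\mathcal F_s)$ enlarged by the auxiliary randomness, and $B$ remains a Brownian motion in that filtration.

**Proposition 4.** *There is $\Delta_0=\Delta_0(K,\Lambda,M)>0$, independent of $A$, such that for $\Delta\le\Delta_0$ and all $n$,*
$$\|\xi_n(t)-\xi(t)\|+\|Y^n_t-Y_t\|+\|Y^n-Y\|_{H^2}+\big\|\sup_s|X^n_s-X_s|\big\|\le C_A(\kappa^nR_x+\varepsilon_*),$$
*where $C_A$ depends only on $K,\Lambda,M,A$.*

*Suppose also that, for some $H\geq1$ and all $n$, evaluating $G_n$ costs at most $H(4M^2)^n$, and that drawing a branch for level $n$ and evaluating the integral in step 4 cost at most $HM^n$. Then level $n$ costs at most $CH(4M^2)^n$.*

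*Proof.* Let $\Gamma_n,\varphi^n$ be the terminal term and the integrand of $\xi_n$, with $\Gamma_{-1}=0$ and $\varphi^{-1}=0$. Let $\Gamma,\varphi$ be those of $\xi$. Put
$$e_n=\|\Gamma_n-\Gamma\|+\Big\|\int_t^{t'}|\varphi^n_r-\varphi_r|\,dr\Big\|,\qquad y_n=\Delta^{-1/2}\|Y^n-Y\|_{H^2}.$$
Then $\|\xi_n(s)-\xi(s)\|\le e_n$ for every $s$, and $e_{-1}\le CR_x$. Define
$$a^l_s=E[\xi_l(s)-\xi_{l-1}(s)\mid\mathcal F_s].$$

*Sampling error.* Given $\mathcal F_r$, the samples in step 1 are i.i.d. with mean $a^l_r$. Hence
$$\|\hat a^l_r-a^l_r\|\le M^{-(n-l)/2}(e_l+e_{l-1}).$$

*Time discretization error.* By adaptedness, $a^l_s=\mathcal M_s-\int_t^s\psi_r\,dr$, where
$$\mathcal M_s=E[\xi_l(t)-\xi_{l-1}(t)\mid\mathcal F_s],\qquad\psi_r=E[\varphi^l_r-\varphi^{l-1}_r\mid\omega].$$
The increments of $\mathcal M$ over the cells of grid $j$ are orthogonal, so
$$\Delta^{-1}\int_t^{t'}\|\mathcal M_s-\mathcal M_{[s]_j}\|^2ds\le M^{-j}\|\mathcal M_{t'}\|^2\le M^{-j}(e_l+e_{l-1})^2 .$$
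The same bound holds for the drift term, because $\sum_{\rm cells}(\int_{\rm cell}|\psi|)^2\le(\int_t^{t'}|\psi|)^2$. Therefore
$$\Delta^{-1/2}\|a^l-a^l_{[\cdot]_j}\|_{H^2}\le2M^{-j/2}(e_l+e_{l-1}).\tag{4}$$
This is the key estimate. It bounds the error by the *product* of the grid error and the iteration error, and it uses no differentiability.

*The recursion.* The sum $\sum_{l<n}a^l_s$ equals $E[\xi_{n-1}(s)\mid\mathcal F_s]$, which is within $e_{n-1}+\varepsilon_*$ of $Y_s$ in $L^2$. Thus
$$y_n\le\varepsilon_*+e_{n-1}+3\sum_{l=0}^{n-1}M^{-(n-l)/2}(e_l+e_{l-1})\le\varepsilon_*+4\sum_{l=-1}^{n-1}M^{-(n-1-l)/2}e_l.\tag{5}$$
The same bound holds for $\|Y^n_t-Y_t\|$, since $t$ belongs to every grid.

We have $\|X_s\|\le CR_x$ and $\|X_s-X_{[s]_n}\|\le CR_xM^{-n/2}$. The BDG and Gronwall inequalities give
$$\big\|\sup_s|X^n_s-X_s|\big\|\le C\big(\sqrt\Delta\,y_n+M^{-n/2}R_x\big).\tag{6}$$
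The pair $(G,G_n)$ is independent of $(X_{t'},X^n_{t'})$. So (2), (6) and (H1) give
$$e_n\le C_1(1+A\kappa^n)\sqrt\Delta\,y_n+C_1(1+A)(\kappa^nR_x+\varepsilon_*),\tag{7}$$
with $C_1=C_1(K,\Lambda)\geq1$.

Take $\Delta_0=(\kappa/(36C_1))^2$. We claim that $e_n\le C_2(\kappa^nR_x+\varepsilon_*)$ for a suitable $C_2\ge2C_1(1+A)$. For $n=-1$, and for the finitely many $n$ with $A\kappa^n>1$, this follows from the bound on $e_{-1}$, (5) and (7) by taking $C_2$ large.

For the remaining $n$, use induction. Since $M^{-1/2}=\kappa/2$, (5) gives
$$y_n\le9C_2\kappa^{-1}(\kappa^nR_x+\varepsilon_*).$$
Each term of (7) is then at most $\frac12C_2(\kappa^nR_x+\varepsilon_*)$. This proves the claim, and the error bounds follow from (5) and (6).

*Cost.* Let $c_n$ be the cost of level $n$, including the drawing of its input, and let $c_{-1}=0$. Then
$$c_n\le CH(4M^2)^n+\sum_{l=0}^{n-1}M^{2(n-l)}(c_l+c_{l-1}).$$
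Since $2\sum_{l<n}4^l\le\frac23 4^n$, induction gives $c_n\le3CH(4M^2)^n$. ∎

## 3. Proof of Theorem 1

Write $(X^{t,x},Y^{t,x})$ for the solution in (H2), and put
$$\Xi_t(x)=g(X^{t,x}_T)+\int_t^Tf(s,X^{t,x}_s,Y^{t,x}_s)\,ds .$$
Then $u(t,x)=E\,\Xi_t(x)$. The process $X^{t,x}$ solves an SDE with Lipschitz constant $K+K^2$. Standard SDE estimates give
$$|u(t,0)|^2\le CR^2+C\int_t^T|u(s,0)|^2ds,$$
so $|u(t,x)|\le CR_x$ by Gronwall's lemma. The same estimates then give $\Lambda=\Lambda(K,T)$ such that, for all $t$,
$$\|\Xi_t(x)-\Xi_t(x')\|\le\Lambda|x-x'|,\qquad\|\Xi_t(0)\|\le\Lambda R,\qquad\|Y^{t,x}_s\|\le\Lambda R_x .$$

Choose $M$ so large that
$$\frac{\log(4M^2)}{\log(\sqrt M/2)}\le4+\delta.$$
Split $[0,T]$ at points $0=T_0<\dots<T_J=T$ into $J=\lceil T/\Delta_0\rceil$ equal intervals. We construct approximations $G^j_n$ of $\Xi_{T_j}$ by backward induction, starting from $G^J_n=g$.

On $[T_j,T_{j+1}]$, apply Section 2 with
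$$\theta=0,\qquad F=f,\qquad \varepsilon_*=0,\qquad G=\Xi_{T_{j+1}},\qquad G_n=G_n^{j+1}.$$
By the flow property, (3) holds and $\xi(T_j)=\Xi_{T_j}(x)$. Define $G^j_n(x)=\xi_n(T_j)$. This is a single payoff sample, driven by the increments of $W$ after $T_j$.

By Proposition 4, $G^j_n$ satisfies (2) and the cost hypothesis, with larger constants $A$ and $H$. Since $\Delta_0$ does not depend on $A$, the induction runs through all $J$ intervals. On each of them, level $n$ has error at most $C\kappa^nR_x$ and cost at most $C(4M^2)^n$.

Now run level $n$ on the intervals in forward order, starting each run at the endpoint of the previous one. Condition on the starting point $x'$ at time $T_j$. The run is within $C\kappa^nR_{x'}$ of the exact solution from $(T_j,x')$, and that solution is within $C|x'-X_{T_j}|$ of $(X,Y)$. By induction on $j$, the total error is at most $C\kappa^nR_x$. Freezing $X^n$ between grid points adds at most $C\kappa^nR_x$.

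Take the least $n$ with $C\kappa^n\le\varepsilon$. By the choice of $M$, the cost is at most $C\varepsilon^{-4-\delta}$. ∎

## 4. Estimating $Z$ independently of the dimension

In Sections 4–6 the problem belongs to $\mathcal B(K,T)$, and we regard $Z$ as a vector in $\mathbb R^m$. The standard BSDE estimates [8] give
$$|u|\le C_0:=K(1+T)e^{KT},\qquad \|Z\|_{H^2}\le C,\qquad \|Z\|_{H^p}<\infty\ \text{ for all }p.$$
From $u(t,x)=E[u(s,X_s)+\int_t^sf\,dr]$ we obtain
$$|u(t,x)-u(s,x)|\le C|t-s|^{1/2}.\tag{8}$$
Hence $X$, $Y$, $b_s:=b(s,X_s,Y_s)$ and $\sigma_s:=\sigma(s,X_s,Y_s)$ are $\frac12$-Hölder in time in every $L^p$.

Fix the solution started at $(t,x)$, a time $t'\in(t,T]$, and a grid $t_i=t+ih$ with $h=(t'-t)/N$. We identify sequences indexed by $i$ with step processes on $[t,t']$.

The following is a dimension-free $L^p$ variant of Zhang's path regularity theorem [18].

**Lemma 5.** *We have $|Z|\le K^2$ almost everywhere. If $N$ is a square, there are $\mathcal F_{t_i}$-measurable vectors $\pi_i\in\mathbb R^d$ with $|\pi_i|\le K$ such that, for all $p$,*
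$$\|Z-(\sigma_{t_i}^\top\pi_i)_i\|_{H^p}\le CN^{-1/4}.$$

*Proof.* Split $[t,t']$ into $\sqrt N$ blocks of equal length $\tau$. On a block $[a,a+\tau]$, put
$$U=u\big(a+\tau,\ X_a+b_a\tau+\sigma_a(W_{a+\tau}-W_a)\big).$$
Then $\|Y_{a+\tau}-U\|_p\le C\tau$. The Clark–Ocone formula gives
$$U=E[U\mid\mathcal F_a]+\int_a^{a+\tau}\zeta_s\cdot dW_s,\qquad\zeta_s=\sigma_a^\top\pi(s),$$
where $\pi(\cdot)$ is a martingale bounded by $K$. For smooth $u$, $\pi(s)$ is the conditional expectation of $\nabla u$ at the displayed argument. In general, mollify $u$ and take a weak $L^2$ limit of these gradients.

By the backward equation,
$$\int_a^{a+\tau}(Z-\zeta)\cdot dW=D-E[D\mid\mathcal F_a],\qquad D=Y_{a+\tau}-U+\int_a^{a+\tau}f\,ds .$$
Since $|f|\le C+K|Z-\zeta|$, BDG gives
$$\|Z-\zeta\|_{H^p(\rm block)}\le C\tau+C\sqrt\tau\,\|Z-\zeta\|_{H^p(\rm block)}.$$
For small $\tau$ the last term can be absorbed. Summing squares over the blocks, by Minkowski's inequality in $L^{p/2}$, gives $\|Z-\zeta\|_{H^p}^2\le CN^{-1/2}$. As $|\zeta|\le K^2$, letting $N\to\infty$ proves $|Z|\le K^2$. This bound also settles the boundedly many $N$ for which $\tau$ is not small.

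On each block $\zeta$ is a bounded martingale. For $0\le r<h$, Burkholder's inequality gives
$$\Big\|\sum_{t_i\in\rm block}|\zeta_{t_i+r}-\zeta_{t_i}|^2\Big\|_{p/2}\le C .$$
Integrating in $r$ and summing over the blocks gives
$$\|\zeta-(\zeta_{t_i})_i\|^2_{H^p}\le Ch\sqrt N\le CN^{-1/2}.$$
Finally put $\pi_i=\pi(t_i)$. Replacing $\sigma_a$ by $\sigma_{t_i}$ changes the $H^p$ norm by at most $C\sqrt\tau$. ∎

From now on let $0<\eta\le\frac12$, $n=\lceil1/\eta\rceil$ and $N=n^4$. Enlarge the filtration by independent seeds revealed at $t_0,\dots,t_N$. Every random computation attached to time $t_i$ uses a fresh part of the $i$th seed.

**Change of measure.** Let $(\theta_i)$ be adapted with $|\theta_i|\le K$. Let $Q=Q^\theta$ be the Girsanov measure under which $B=W-\int\theta\,ds$ is a Brownian motion. Applying Girsanov's theorem conditionally on the seeds shows that, under $Q$, the seeds keep their law and are independent of $B$.

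We can therefore simulate under $Q$ by drawing $B$ and the seeds and recovering $W$ step by step. By Cauchy–Schwarz, an $L^p$ norm under either of $P,Q$ is at most $C$ times the $L^{2p}$ norm under the other.

For a scalar random variable $\xi$, put
$$D^\theta_i\xi=h^{-1}E^Q[\xi\,(B_{t_{i+1}}-B_{t_i})\mid\mathcal F_{t_i}].$$
This operator annihilates $\mathcal F_{t_i}$-measurable variables. It maps $\int z\cdot dB$ to $z_i$ for every bounded adapted step process $z$. Moreover,
$$\|D^\theta\xi\|_{H^p(Q)}\le C\|\xi\|_{L^p(Q)}.\tag{9}$$
Indeed, let $d_i$ be the increment of the martingale $E^Q[\xi\mid\mathcal F_\cdot]$ from $t_i$ to $t_{i+1}$. Bessel's inequality gives $h|D_i^\theta\xi|^2\le E^Q[d_i^2\mid\mathcal F_{t_i}]$. Burkholder's bound for the conditional square function then gives (9).

**An estimator.** Direct sampling of $D_i^\theta\xi$ can have variance proportional to $m$. We filter out the directions in which $\sigma$ is small. Given adapted $d\times m$ matrices $\hat\sigma_i$ with $|\hat\sigma_i|\le K$, put
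$$\Pi_i=\hat\sigma_i^\top\hat\sigma_i(\hat\sigma_i^\top\hat\sigma_i+\eta^2I)^{-1},\qquad Z^*_i=\hat\sigma_i^\top\pi_i .$$
The process $Z^*$ is used only in the analysis. The singular value decomposition shows that
$$\|\Pi_i\|_{\rm op}\le1,\qquad|\Pi_i|\le K/\eta,\qquad|(I-\Pi_i)Z^*_i|\le K\eta.\tag{10}$$

Let $\xi$ be computable from the noise, with $|\xi|\le C$. We allow a different $\xi$ for each $i$. Define $\mathcal Z_i[\theta,\xi]$ as follows. Draw $N^2$ branches at $t_i$ under $Q$, average $h^{-1}\xi\,\Pi_i(B_{t_{i+1}}-B_{t_i})$ over them, and project the result onto the ball of radius $K^2$. This defines an adapted sequence.

**Lemma 6.** *For all $p$,*
$$\|\mathcal Z[\theta,\xi]-Z\|_{H^p}\le\|D^\theta\xi-Z^*\|_{H^p}+\|Z-Z^*\|_{H^p}+C\eta.$$

*Proof.* The projection is 1-Lipschitz and fixes $Z^*_i$. By the Marcinkiewicz–Zygmund inequality, the average differs from $\Pi_iD_i^\theta\xi$ by at most $C|\Pi_i|/(N\sqrt h)$ in conditional $L^p$ norm. This contributes at most $C\eta^{-1}N^{-1/2}\le C\eta$ to the $H^p$ norm. Now write
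$$\Pi D^\theta\xi-Z^*=\Pi(D^\theta\xi-Z^*)-(I-\Pi)Z^*$$
and use (10). ∎

## 5. Proof of Theorem 2

An *$\eta$-oracle* on a set of times is a randomized algorithm that returns $u(s,x)$ with $L^2$ error at most $\eta$, for every such time $s$ and every $x$. In Lemmas 7 and 8, an oracle call counts as one step.

Put $\gamma=\alpha/(1+\alpha)$. For $w=(s,x,y)$ and $\hat w=(\hat s,\hat x,\hat y)$, let
$$\rho=|s-\hat s|^{1/2}+|x-\hat x|+|y-\hat y|.$$
Comparison with difference quotients of step $r$ gives
$$|\nabla_zf(w,z)-\nabla_zf(\hat w,z)|\le2K\rho/r+2Kr^\alpha .$$
For $r=\rho^{1/(1+\alpha)}$ the right side is $4K\rho^\gamma$. Since $\nabla_zf$ is bounded, it is also $\gamma$-Hölder in $z$. By Taylor's formula and Young's inequality,
$$|f(w,z)-f(w,\hat z)-\nabla_zf(\hat w,\hat z)\cdot(z-\hat z)|\le C\big(|z-\hat z|^{1+\gamma}+\rho^{1+\gamma}\big).\tag{11}$$

We first show that an oracle for $u$ gives the whole solution, including $Z$, with no loss in the order of accuracy.

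**Lemma 7.** *Given an $\eta$-oracle on $[t,t']$, one can compute adapted sequences $(\hat X_i,\hat Y_i,\hat Z_i)$ at cost $C\eta^{-c}$, where $c=c(\alpha)$. They satisfy $|\hat Y_i|\le C_0$, $|\hat Z_i|\le K^2$ and, for all $p$,*
$$\sup_s\big(\|\hat X_s-X_s\|_p+\|\hat Y_s-Y_s\|_p\big)+\|\hat Z-Z\|_{H^p}\le C\eta .$$

*Proof. Step 1: $X$ and $Y$.* Let $\hat X$ be the Euler scheme with $\hat Y$ in place of $Y$. Here $\hat Y_i$ is the median of $n$ oracle calls at $(t_i,\hat X_i)$, clipped to $[-C_0,C_0]$.

By the Chebyshev and Hoeffding inequalities, $|\hat Y_i-u(t_i,\hat X_i)|>2\eta$ has probability at most $e^{-n/8}$. Hence $\|\hat Y_i-u(t_i,\hat X_i)\|_p\le C\eta$ for every $p$. Since $u$ is Lipschitz, BDG and Gronwall give the bounds for $\hat X$ and $\hat Y$.

Put $\hat w_i=(t_i,\hat X_i,\hat Y_i)$ and $\hat\sigma_i=\sigma(\hat w_i)$. By Lemma 5, $\|Z-Z^*\|_{H^p}\le C\eta$.

*Step 2: a first approximation of $Z$.* Split $[t,t']$ into $n$ equal blocks. For $t_i$ in a block $[a,a')$, put $Z^0_i=\mathcal Z_i[0,\hat Y_{a'}]$. We have
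$$\hat Y_{a'}=Y_a+\int_a^{a'}Z^*\cdot dW+\mathcal R,$$
where
$$\mathcal R=\hat Y_{a'}-Y_{a'}-\int_a^{a'}f\,ds+\int_a^{a'}(Z-Z^*)\cdot dW,\qquad\|\mathcal R\|_p\le C\eta .$$
On this block $D^0\hat Y_{a'}-Z^*=D^0\mathcal R$, which has $H^p$ norm at most $C\eta$ by (9). Summing squares over the $n$ blocks and applying Lemma 6 gives
$$\|Z^0-Z\|_{H^p}\le C\eta^{1/2}\qquad\text{for all }p.$$

*Step 3: Newton steps.* Given $Z^j$, define
$$\theta_i=\nabla_zf(\hat w_i,Z^j_i),\qquad\xi=\hat Y_N+h\sum_{i<N}\big(f(\hat w_i,Z^j_i)-\theta_i\cdot Z^j_i\big),\qquad Z^{j+1}=\mathcal Z[\theta,\xi].$$
Then $|\xi|\le C$. The backward equation gives $\xi=Y_t+\int_t^{t'}Z^*\cdot dB+\mathcal R$, where now
$$
\begin{aligned}
\mathcal R={}&\hat Y_N-Y_{t'}+\int_t^{t'}(Z-Z^*)\cdot dB\\
&+\int_t^{t'}\big[f(\hat w_s,Z^j_s)+\theta_s\cdot(Z_s-Z^j_s)-f(s,X_s,Y_s,Z_s)\big]ds .
\end{aligned}
$$
By (H1) and (11), the bracket is bounded in absolute value by
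$$C\big(|Z_s-Z^j_s|^{1+\gamma}+\sqrt h+|\hat X_s-X_s|+|\hat Y_s-Y_s|\big).$$
Also $D^\theta\xi-Z^*=D^\theta\mathcal R$. Lemma 6, (9) and two changes of measure give
$$\|Z^{j+1}-Z\|_{H^p}\le C\|\mathcal R\|_{L^{2p}(Q)}+C\eta\le C\|Z^j-Z\|_{H^{8p}}^{1+\gamma}+C\eta .$$

Choose $j_0=j_0(\alpha)$ with $(1+\gamma)^{j_0}\ge2$ and set $\hat Z=Z^{j_0}$. Step 2 holds for every $p$, so $\|\hat Z-Z\|_{H^p}\le C\eta$. Each of the $j_0+1$ applications of $\mathcal Z$ multiplies the cost of a path by at most $CN^3$. ∎

**Lemma 8.** *There is $\Delta_1=\Delta_1(K,T)>0$ with the following property. Let $I$ be an interval of length at most $\Delta_1$ with right endpoint $t'$. From an $\eta$-oracle on $I$ and an $\eta^2$-oracle at $t'$, one can build a $C\eta^{1+\gamma}$-oracle on $I$ of cost $C\eta^{-c}$.*

*Proof.* Fix $(t,x)$ with $t<t'$. The class $\mathcal B(K,T)$ is translation invariant, so we may take $x=0$. Take the sequences of Lemma 7, and put $\theta_i=\nabla_zf(\hat w_i,\hat Z_i)$.

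Apply Section 2 under $Q^\theta$, with noise $\omega=(B,\text{seeds})$, with $M=16$, and with
$$F_r(s,x,y)=f(s,x,y,\hat Z_r)-\theta_r\cdot\hat Z_r,\qquad G=u(t',\cdot).$$
At every level, approximate $G$ by one call of the $\eta^2$-oracle. The hypotheses on $F$ and (2) hold with $A=0$, any $\varepsilon_*\ge\eta^2$, and constants $R,\Lambda$ depending only on $K,T$.

The exact solution satisfies
$$Y_s=u(t',X_{t'})+\int_s^{t'}\big(f(r,X_r,Y_r,Z_r)-\theta_r\cdot Z_r\big)dr-\int_s^{t'}Z_r\cdot dB_r .$$
The difference between this driver and $F_r(r,X_r,Y_r)$ is the expression estimated in (11). By Lemma 7 and a change of measure, (3) holds with $\varepsilon_*=C\eta^{1+\gamma}$.

Let $\Delta_1$ be the constant $\Delta_0$ of Proposition 4. Here $\kappa=\frac12$, so level $\lceil2\log_2(1/\eta)\rceil$ estimates $Y_t=u(t,x)$ with error $C\eta^{1+\gamma}$. The algorithm simulates under $Q^\theta$, so this is the root mean square error of its output.

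Each branch requires one continuation of the sequences of Lemma 7. We may therefore take $H=C\eta^{-c}$, and the cost bound follows from Proposition 4. ∎

*Proof of Theorem 2.* Choose $\eta_0\le\frac12$ so small that, for $\eta\le\eta_0$, Lemma 8 gives accuracy $\eta^{1+\gamma/2}$ at cost $\eta^{-c}$, after increasing $c$. By (8), choose $\Delta\le\Delta_1$ so that
$$|u(t,x)-u(s,x)|\le\eta_0/2\qquad\text{whenever }|t-s|\le\Delta.$$

Let $I$ have length at most $\Delta$ and right endpoint $t'$. Let $\varepsilon\le\eta_0$, and suppose we have an $\varepsilon^2$-oracle at $t'$. It also serves as an $\eta_0$-oracle on $I$. Apply Lemma 8 repeatedly, with $\eta_{j+1}=\eta_j^{1+\gamma/2}$, as long as $\eta_j>\varepsilon$. The result is an $\varepsilon$-oracle on $I$.

The numbers $\log(1/\eta_j)$ grow geometrically. Hence the total number of steps and terminal calls is at most
$$\prod_{j:\ \eta_j>\varepsilon}\eta_j^{-c}\le\varepsilon^{-c(1+2/\gamma)}.$$
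So if $\varepsilon$-oracles at $t'$ cost $C\varepsilon^{-a}$, then $\varepsilon$-oracles on $I$ cost $C\varepsilon^{-2a-c(1+2/\gamma)}$.

At time $T$, $g$ is an exact oracle. After $\lceil T/\Delta\rceil$ intervals we have oracles of polynomial cost on all of $[0,T]$. Lemma 7, which has no restriction on the length of the interval, now gives the theorem. ∎

## 6. Proof of Theorem 3(b)

Use the setting of Section 4, with $t'-t\le\Delta\le1$ and an $\eta$-oracle at $t'$ clipped to $[-C_0,C_0]$.

Start from $Y^0=0$ and $Z^0=0$. Given $(Y^j,Z^j)$, let $X^j$ be the Euler scheme driven by $Y^j$, and let $V^j$ be an oracle call at $X^j_N$. Put
$$\xi^j_i=V^j+h\sum_{l=i}^{N-1}f(t_l,X^j_l,Y^j_l,Z^j_l).$$
Let $Y^{j+1}_i$ be the average of $\xi^j_i$ over $N$ branches at $t_i$, clipped to $[-C_0,C_0]$. Let $Z^{j+1}=\mathcal Z[0,\xi^j_0]$, computed with $\hat\sigma_i=\sigma(t_i,X^j_i,Y^j_i)$.

Put
$$e_j=\|Y^j-Y\|_{H^2}+\sqrt\Delta\,\|Z^j-Z\|_{H^2}.$$
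The Euler estimate gives $\max_i\|X^j_i-X_{t_i}\|\le C(e_j+\eta)$. By (H1) and Lemma 5,
$$\max_i\Big\|\xi^j_i-Y_{t_i}-\int_{t_i}^{t'}Z\cdot dW\Big\|+\|Z-Z^*\|_{H^2}\le C(e_j+\eta).$$
Taking conditional expectations, and using (9) and Lemma 6, we get
$$\max_i\|Y^{j+1}_i-Y_{t_i}\|+\|Z^{j+1}-Z\|_{H^2}\le C(e_j+\eta).$$
Hence $e_{j+1}\le C\sqrt\Delta\,(e_j+\eta)$.

Fix $\Delta$ with $C\sqrt\Delta\le\frac12$. After $O(\log(1/\eta))$ iterations, $Y^j_0$ is a $C\eta$-oracle at $t$. Each iteration multiplies the cost by at most $CN^3$, so the number of steps and oracle calls is at most $\exp(C\log^2(1/\eta))$. Compose $\lceil T/\Delta\rceil$ such constructions, starting with $\eta$ a small constant multiple of $\varepsilon$. ∎

## 7. Proof of Theorem 3(a)

We hide a random sign in $g$ by a recursive secret-sharing scheme. The BSDE recovers the sign, but a small number of values of $g$ carries no information about it.

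Let $q=\lfloor\varepsilon^{-1/16}\rfloor$, which is large in terms of $K,T$. Put
$$N=q^4,\qquad L=\Big\lfloor\frac{\log q}{4\log\log q}\Big\rfloor,\qquad d=LN\le q^5,\qquad h=T/d .$$

### 7.1 The equation

Take $m=1$, $b=0$, $f=K|z|$ and
$$\sigma(t)=h\,|\sin(\pi t/h)|\,\mathbf e_i\qquad\text{for }(i-1)h\le t\le ih,$$
where $\mathbf e_i$ is the $i$th basis vector of $\mathbb R^d$. Then $|\sigma|\le h$, and the $\frac12$-Hölder constant of $\sigma$ is at most $\sqrt{2\pi h}$.

By the comparison theorem [8], the BSDE with this driver and terminal value $\xi$ has solution
$$Y_t=\operatorname*{ess\,sup}_{|\theta|\le K}E^{Q^\theta}[\xi\mid\mathcal F_t],\tag{12}$$
where $\theta$ ranges over adapted processes. In particular, $u$ inherits the Lipschitz constant of $g$. So every $K$-Lipschitz $g$ with $|g|\le K$ gives a problem in $\mathcal B(K,T)$.

Start at $x=0$. The coordinates $X_T^i$ are independent $\mathcal N(0,h^3/2)$ variables, and $X^i_T$ depends only on the increments of $W$ in the $i$th time slot. Let
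$$S_i=\operatorname{sign}X^i_T,\qquad \mu=\sup_{|\theta|\le K}E^{Q^\theta}S_1.$$
The choice $\theta=K$ shifts $X^1_T$ by $2\sqrt2K\sqrt h/\pi$ standard deviations. On the other hand, Cauchy–Schwarz gives $\mu\le(e^{K^2h}-1)^{1/2}$. Thus
$$C^{-1}\sqrt h\le\mu\le C\sqrt h .$$

Suppose $\xi$ is a function of $S_1,\dots,S_d$. By (12) and symmetry, $Y_0$ is obtained by eliminating the signs from last to first with the map
$$(v_+,v_-)\mapsto\tfrac12(v_++v_-)+\tfrac\mu2|v_+-v_-|.\tag{13}$$

For $F:\{\pm1\}^N\to\mathbb R$, let $\mathcal TF$ be the result of $N$ such eliminations. The functional $\mathcal T$ is positively homogeneous and commutes with adding constants. It satisfies
$$\mathcal T\Big(\sum_iv_is_i\Big)=\mu\sum_i|v_i|,\qquad|\mathcal TF-\mathcal TF'|\le2|F-F'|_2,\tag{14}$$
where $|\cdot|_2$ is the $L^2$ norm for the uniform measure.

To see the inequality, note that $\mathcal TF$ is the largest expectation of $F$ over laws under which each sign has conditional mean in $[-\mu,\mu]$, given the earlier signs. The densities of these laws have second moment at most $(1+\mu^2)^N\le e^{C/L}\le4$.

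### 7.2 Sharing one sign

Let $\phi$ be the probability density proportional to $(\sin(x/8)/x)^8$. Its characteristic function $\chi$ is a normalized eightfold convolution of the indicator of $[-\frac18,\frac18]$. So $\chi\ge0$, and $\chi$ vanishes outside $(-1,1)$. Define
$$\nu_+(dx)=\phi(x)\,dx,\qquad\nu_-(dx)=(1+\cos2x)\,\phi(x)\,dx .$$
The Fourier transform of $\nu_-$ is $\chi(t)+\frac12\chi(t-2)+\frac12\chi(t+2)$. Thus $\nu_\pm$ are probability measures whose characteristic functions agree on $[-1,1]$. Both have finite fourth moments.

Let $m_\pm=\int|x|\,d\nu_\pm$. The identity $|x|=\pi^{-1}\int_{\mathbb R}(1-\cos tx)\,t^{-2}dt$ shows that $m_+>m_-$.

Next let
$$\psi(x)=\frac8{\pi^2}\sum_{1\le j\le q,\ j\text{ odd}}(-1)^{(j-1)/2}\frac{\sin jx}{j^2}.$$
This is a Fourier partial sum of the triangular wave. It satisfies $|\psi|\le1$ everywhere and $|\psi(x)-2x/\pi|\le1/q$ for $|x|\le\pi/2$.

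Given a sign $\beta$, define its *shares* $\mathsf B=(\mathsf B_s)_{s\in\{\pm1\}^N}$ as follows. Draw $\xi_1,\dots,\xi_N$ independently from $\nu_\beta$, and put
$$U(s)=\frac1{\sqrt N\log N}\sum_{i=1}^N\xi_is_i .$$
Conditionally on $(\xi_i)$, let the $\mathsf B_s$ be independent signs with means $\psi(U(s))$.

**Lemma 9.** *(i) The joint law of any $q$ or fewer shares does not depend on $\beta$.*

*(ii) There are deterministic numbers $a$ and $\lambda$, with $(C\sqrt L\log q)^{-1}\le\lambda\le1$, such that for both values of $\beta$,*
$$\|\mathcal T\mathsf B-a-\lambda\beta\|\le C/q .$$

*Proof.* (i) The probability of a given pattern is the expectation of a product of at most $q$ factors $\frac12(1\pm\psi(U(s)))$. This product is a linear combination of terms $\exp(\mathrm i\sum_it_i\xi_i)$ with
$$|t_i|\le \frac{q^2}{\sqrt N\log N}\le1.$$
Their expectations do not depend on $\beta$.

(ii) We compare $\mathsf B$ with $\psi(U)$, and then $\psi(U)$ with $2U/\pi$.

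Let $r=\lceil\log_2N\rceil$, and let a bar denote averaging over the last $r$ coordinates of $s$. The map (13) is 1-Lipschitz in the supremum norm, and on $[-1,1]^2$ it differs from the average by at most $\mu$. Hence $|\mathcal TF-\mathcal T\bar F|\le r\mu$ whenever $|F|\le1$.

By conditional independence, $E|\bar{\mathsf B}-\overline{\psi(U)}|_2^2\le2^{-r}$. So (14) gives
$$\|\mathcal T\mathsf B-\mathcal T\psi(U)\|\le2r\mu+2N^{-1/2}\le C/q .$$

Now let $s$ be uniform and independent of $(\xi_i)$. Then $\|U(s)\|_4\le C$. By Chebyshev's inequality, $N^{-1}\sum_i\xi_i^2\le E\xi_1^2+1$ except with probability $C/N$. On this event, Hoeffding's inequality in $s$ bounds the conditional probability of $|U(s)|>\pi/2$ by $2\exp(-(\log N)^2/C)$. Hence $P(|U(s)|>\pi/2)\le C/N$. By (14) and Hölder's inequality,
$$\|\mathcal T\psi(U)-\mathcal T(2U/\pi)\|\le2\|\psi(U(s))-2U(s)/\pi\|\le2/q+CN^{-1/4}\le C/q .$$

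Finally, again by (14),
$$\mathcal T(2U/\pi)=\frac{2\mu\sqrt N}{\pi\log N}\cdot\frac1N\sum_i|\xi_i| .$$
The empirical mean is within $CN^{-1/2}$ of $m_\beta$ in $L^2$. This proves (ii) with
$$a=\frac{\mu\sqrt N\,(m_++m_-)}{\pi\log N},\qquad\lambda=\frac{\mu\sqrt N\,(m_+-m_-)}{\pi\log N}.$$
The bounds on $\lambda$ hold because $\mu\sqrt N$ is of order $L^{-1/2}$. ∎

### 7.3 Recursive sharing

Consider the tree of depth $L$ in which the children of each internal node are indexed by $\{\pm1\}^N$. Its leaves are indexed by $\{\pm1\}^d$. Label the root with a uniform random sign $\beta_\varnothing$. Recursively, label the children of each node $v$ with shares of its label $\beta_v$, using fresh randomness.

**Secrecy.** *If $v$ has height $j$, then the labels of any set of fewer than $q^j$ leaves below $v$ are jointly independent of $\beta_v$.*

For $j=0$ the set is empty. For $j\ge1$, call a child of $v$ *heavy* if at least $q^{j-1}$ of the chosen leaves lie in its subtree. There are fewer than $q$ heavy children. Given the labels of all children, the subtrees are independent. By induction, the conditional law of the chosen leaves depends only on the labels of the heavy children. Lemma 9(i) completes the induction.

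**Recovery.** Put $w_v=\beta_v$ at the leaves and $w_v=\mathcal T((w_{vs})_s)$ at internal nodes. Let $a_0=0$ and $a_j=a_{j-1}+\lambda^{j-1}a$. For $v$ of height $j$, let $\delta_j$ be the $L^2$ norm of $w_v-a_j-\lambda^j\beta_v$ conditional on $\beta_v$, maximized over the two values of $\beta_v$. We have
$$\mathcal T(a_{j-1}+\lambda^{j-1}\mathsf B)=a_{j-1}+\lambda^{j-1}\mathcal T\mathsf B .$$
So (14) and Lemma 9(ii) give $\delta_j\le2\delta_{j-1}+C/q$. As $\delta_0=0$, it follows that
$$\|w_\varnothing-a_L-\lambda^L\beta_\varnothing\|\le C2^L/q.\tag{15}$$
For large $q$ we have $2/\lambda\le(\log q)^2$. The choice of $L$ gives $(2/\lambda)^L\le q^{1/2}$, and therefore
$$2^L/q\le q^{-1/2}\lambda^L.\tag{16}$$

### 7.4 Conclusion

Let $r_0=q^{-15}$, and define the random terminal function
$$g(x)=K\,\beta_{(\operatorname{sign}x_1,\dots,\operatorname{sign}x_d)}\,\min(r_0,|x_1|,\dots,|x_d|).$$
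It is $K$-Lipschitz on each orthant and vanishes on the boundaries of the orthants. So it is $K$-Lipschitz on $\mathbb R^d$, and $|g|\le K$. One evaluation of $g$ reveals at most one leaf label.

We have
$$P\big(\min_i|X^i_T|<r_0\big)\le Cd\,r_0h^{-3/2}\le Cq^{-5/2}.$$
Outside this event, $g(X_T)=Kr_0\beta_{(S_1,\dots,S_d)}$. The Girsanov densities in (12) are bounded in $L^2$, so for every labelling
$$|u(0,0)-Kr_0w_\varnothing|\le Cr_0/q .$$

Let $\hat u$ be the output of an algorithm with root mean square error at most $\varepsilon\le r_0/q$ on every such problem. By (15) and (16),
$$\Big\|\frac{\hat u}{Kr_0}-a_L-\lambda^L\beta_\varnothing\Big\|\le Cq^{-1/2}\lambda^L ,$$
where the norm averages over both the labelling and the algorithm's randomness. Hence the sign of $\hat u/(Kr_0)-a_L$ equals $\beta_\varnothing$ with probability at least $1-C/q$.

Suppose that on every such problem the expected number of evaluations of $g$ is at most $q^L/10$. Stop the algorithm just before evaluation number $q^L$, if it gets that far. By Markov's inequality, the stopped algorithm still finds $\beta_\varnothing$ with probability at least $\frac9{10}-C/q>\frac12$.

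Now fix the algorithm's internal randomness. Each possible transcript of the stopped algorithm occurs exactly when a fixed set of fewer than $q^L$ leaves carries prescribed labels. By secrecy, the probability of this event does not depend on $\beta_\varnothing$. The success probability is therefore $\frac12$, a contradiction.

So some problem requires more than $q^L/10$ evaluations in expectation. Since $q=\lfloor\varepsilon^{-1/16}\rfloor$ and
$$\log(q^L)\sim\frac{(\log q)^2}{4\log\log q},$$
this proves Theorem 3(a). ∎

## References

1. F. Antonelli, Backward-forward stochastic differential equations, *Ann. Appl. Probab.* 3 (1993).
2. C. Bender, J. Zhang, Time discretization and Markovian iteration for coupled FBSDEs, *Ann. Appl. Probab.* 18 (2008); arXiv:0801.3203.
3. C. Bender, B. S. Flierl, A deep BSDE method for a class of strongly coupled FBSDEs, arXiv:2609.29285.
4. J.-F. Chassagneux, D. Crisan, F. Delarue, Numerical method for FBSDEs of McKean–Vlasov type, *Ann. Appl. Probab.* 29 (2019).
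5. F. Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, *Stochastic Process. Appl.* 99 (2002).
6. F. Delarue, S. Menozzi, A forward–backward stochastic algorithm for quasi-linear PDEs, *Ann. Appl. Probab.* 16 (2006).
7. W. E, M. Hutzenthaler, A. Jentzen, T. Kruse, Multilevel Picard iterations for solving smooth semilinear parabolic heat equations, arXiv:1607.03295.
8. N. El Karoui, S. Peng, M. C. Quenez, Backward stochastic differential equations in finance, *Math. Finance* 7 (1997).
9. J. Han, J. Long, Convergence of the deep BSDE method for coupled FBSDEs, arXiv:1811.01165.
10. S. Heinrich, Monte Carlo complexity of global solution of integral equations, *J. Complexity* 14 (1998).
11. Z. Huang, C. W. Oosterlee, Convergence of Markovian iteration for $Z$-coupled FBSDEs via Gaussian smoothing, arXiv:2504.02814.
12. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, Multilevel Picard approximations for high-dimensional semilinear second-order PDEs with Lipschitz nonlinearities, arXiv:2009.02484.
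13. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, Overcoming the curse of dimensionality in the numerical approximation of backward stochastic differential equations, arXiv:2108.10602.
14. M. Hutzenthaler, T. A. Nguyen, Multilevel Picard approximations for high-dimensional decoupled forward-backward stochastic differential equations, arXiv:2204.08511.
15. B. Kerimkulov, D. Šiška, Ł. Szpruch, Exponential convergence and stability of Howard's policy improvement algorithm for controlled diffusions, *SIAM J. Control Optim.* 58 (2020).
16. O. Lepski, A. Nemirovski, V. Spokoiny, On estimation of the $L_r$ norm of a regression function, *Probab. Theory Related Fields* 113 (1999).
17. A. Neufeld, T. A. Nguyen, S. Wu, Multilevel Picard approximations overcome the curse of dimensionality in the numerical approximation of general semilinear PDEs with gradient-dependent nonlinearities, arXiv:2311.11579.
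18. J. Zhang, A numerical scheme for BSDEs, *Ann. Appl. Probab.* 14 (2004).
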